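# Classification of polynomial Liénard differential systems with Liouvillian and Riccati first integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We list explicitly the polynomial Liénard systems $x_t=y$, $y_t=-f(x)y-g(x)$ that have a Liouvillian first integral or, more generally, a Riccati first integral. The list consists of five families. It is complete whenever $\deg g\neq2\deg f+1$. For $\deg g=2\deg f+1$ it is complete outside a discrete set of resonances. One family, built from Chebyshev polynomials, appears to be new. In the range covered, the only integrable systems that are not Liouvillian integrable come from the Airy and Bessel equations.

## 1. Introduction

This article studies the integrability of the Liénard differential systems
$$x_t=y,\qquad y_t=-f(x)y-g(x),\tag{1.1}$$
where $f=f_0x^m+\dots$ and $g=g_0x^n+\dots$ are complex polynomials and $f_0g_0\neq0$. We write $F$ and $G$ for antiderivatives of $f$ and $g$. The phase curves satisfy the Abel equation
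$$yy_x+f(x)y+g(x)=0.\tag{1.2}$$

Earlier work on this problem follows three main lines.

1. *The Darboux theory.* For $n\le m$ and $g/f$ non-constant there are no invariant algebraic curves [14] and no Liouvillian first integrals [12]. The Liouvillian integrable systems with $(m,n)=(1,2)$ were found in [9].
2. *Reduction to solvable equations.* Many integrable examples, some of them non-Liouvillian, are given in [1, 4, 10, 15].
3. *Nonlinear differential Galois theory.* J. Lei [11] proved that the van der Pol system has no first integral of Riccati type.

The most general results known to us are due to M. V. Demina [8]. She obtained criteria of Liouvillian integrability in the three families

- (A) $m<n<2m+1$;
- (B) $n=2m+1$;
- (C) $n>2m+1$.

Her article leaves three questions open.

- In (A) and (C) the criteria require invariant algebraic curves whose degrees are not bounded, so they do not give a list of systems.
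- In (B) the classification excludes all resonant systems. These are the systems for which one of the *Fuchs indices*, the roots $p$ of
$$g_0(2m+2-p)^2=f_0^2(m+1-p),\tag{1.3}$$
is a positive rational number.
- The classification of systems with non-Liouvillian first integrals is posed as an open problem.

We call a system from (B) with $m\geq1$ *strongly resonant* if (1.3) has a positive rational root whose numerator, in lowest terms, is less than $5(m+1)$. For fixed $m$, the resonant values of $f_0^2/g_0$ are dense in $(-\infty,0]\cup[4m+4,\infty)$. The strongly resonant values form a sequence converging to $4m+4$.

We prove that a system which is not strongly resonant has a Riccati first integral if and only if it belongs to one of five explicit families. We also determine which of these are Liouvillian integrable (Theorem 3.1). This settles the first question and reduces the second to the strong resonances. Outside those resonances, it answers the third for Riccati first integrals.

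Like [7, 8], we use Puiseux series at infinity, but we do not classify invariant algebraic curves. We compare the Schwarzian derivative of a first integral with that of a solvable model. The obstruction to their agreement is a Melnikov-type integral. Solvable models play a similar role in the local study of cusps [13]. For (B) and (C), a Wronskian argument of the kind that proves Davenport's inequality [5, 17] turns close agreement into equality.

Section 2 recalls Riccati first integrals, and Section 3 presents the five families and the classification theorem. Section 4 develops the comparison method. Sections 5, 6 and 7 treat the systems with $n\le m$, family (A), and families (B) and (C), respectively. Section 8 contains examples.

## 2. Riccati first integrals

**Definition 2.1.** A first integral $I(x,y)$ is a *Riccati first integral* if its Schwarzian derivative
$$S=\{I,y\}=L_y-\tfrac12L^2,\qquad L=I_{yy}/I_y,\tag{2.1}$$
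belongs to $\mathbb C(x,y)$. A system with such an integral is *Riccati integrable*.

Equivalently, $I$ is a ratio of two solutions of $\psi_{yy}+\frac12S\psi=0$ with $S$ rational. The terminology is that of G. Chèze and T. Combot [3]. They show that a Riccati first integral exists whenever some first integral is built from rational functions by successive algebraic extensions, integrations, exponentiations and Riccati extensions. In geometric terms, the foliation is transversely projective [2].

By Singer's theorem [16], a Liouvillian integrable system has an integrating factor $M$ with $dM/M$ rational. The corresponding first integral satisfies $I_y=yM$. Such a system is therefore Riccati integrable, and (2.1) holds with $L\in\mathbb C(x,y)$.

A first integral of (1.1) satisfies $I_x=VI_y$, where $V=f+g/y$. Differentiation in $y$ gives the standard equation (cf. [2, 3, 11])
$$S_x=VS_y+2V_yS+V_{yyy}.\tag{2.2}$$

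**Lemma 2.1.** *Let $S\in\mathbb C(x,y)$ solve (2.2). Near $y=0$ we have*
$$S=-\frac{3}{2y^2}+\frac{f}{gy}+s_0(x)+s_1(x)y+\dots,\qquad \Big(\frac fg\Big)_x=-gs_1.\tag{2.3}$$
*Every other pole $y=Y(x)$ of $S$, regarded as a function of $y$, is an algebraic solution of (1.2).*

*Proof.* A pole of order $j\ge3$ at $y=0$ would leave an uncancelled term $y^{-j-2}$ in (2.2). The coefficients of $y^{-4}$, $y^{-3}$ and $y^{-1}$ then give (2.3). At a pole $Y\neq0$ of order $j$, the coefficient of $(y-Y)^{-j-1}$ gives $Y_x=-V(x,Y)$. ∎

Algebraic solutions of (1.2) are integral over $\mathbb C[x]$. Indeed, if $a(x)y^N+\dots=0$ is an irreducible invariant curve, the terms with $y^{N+1}$ in the cofactor equation show that $a$ divides $a_x$. Hence $a$ is constant.

## 3. Five integrable families

Let $v(x)$ be an arbitrary non-constant polynomial. All parameters are complex unless stated otherwise.

**I (Chiellini).** For $(a,b)\neq(0,0)$,
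$$f=v_x,\qquad g=(av+b)v_x.$$

**II (Bernoulli).** Let $l,2k\in\mathbb N$, $k>l$, $\beta\neq0$ and $(\sigma,\tau)\neq(0,0)$, with $\sigma=0$ if $k\notin\mathbb N$. Then
$$f=-\big[k\sigma v^{k-1}+(k+l)\beta v^{l-1}\big]v_x,\qquad g=k\big[\tau v^{2k-1}+\sigma\beta v^{k+l-1}+\beta^2v^{2l-1}\big]v_x .$$

**III (Chebyshev).** For an integer $l\ge2$ and $\zeta\neq0$,
$$f=-(q+P)_x,\qquad g=qP_x,\qquad P=\frac{l+1}{l}\,\zeta Z_l,\qquad q=\zeta Z_l-Z_{l+1},$$
where $Z_0=2$, $Z_1=v$ and $Z_{j+1}=v(Z_j-\zeta Z_{j-1})$. In terms of Chebyshev polynomials, $Z_j=2(\zeta v)^{j/2}T_j\big(\tfrac12\sqrt{v/\zeta}\big)$.

**IV (Bessel).** For $\lambda\neq0$ and any $\nu$,
$$f=2(v-\lambda)v_x,\qquad g=2\lambda(\lambda^2\nu^2-v^2)v_x.$$

**V (Airy).** For $\lambda\ne0$,
$$f=2vv_x,\qquad g=\lambda v_x.$$

**Theorem 3.1.** *Suppose that system (1.1) is not strongly resonant. This holds in particular when $\deg g\neq2\deg f+1$.*

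1. *The system is Riccati integrable if and only if it belongs to one of the families I–V.*
2. *It is Liouvillian integrable if and only if it belongs to I, II or III, or to IV with $\nu-\frac12\in\mathbb Z$.*

*Remark.* Four of the families are known; what is new about them is that the list is complete. Family I goes back to [4], and V is classical [15]. Family II writes in one formula the families $(A)_1$, $(C)_1$ and the cases $k<l$ of $(B)_3$, $(B)_4$, in the notation of [8]. Family IV and its Liouvillian cases appear in [9, 10]. Of family III we have found only the case $l=2$ in the literature, as an isolated example in [8, Section 9].

We prove sufficiency now. The following model also drives the proof of necessity. For $\theta\neq0,\pm1$, put $\alpha=1-\theta$, $\Delta(r)=r^2-\sigma r+\tau$ and
$$F_*(u)=-\sigma u-\frac{1+\theta}{\theta}\beta u^\theta,\qquad G_*(u)=\frac{\tau u^2}{2}+\frac{\sigma\beta u^{1+\theta}}{1+\theta}+\frac{\beta^2u^{2\theta}}{2\theta}.\tag{3.1}$$

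**Lemma 3.1.** *Let $r=(y-\beta u^\theta)/u$ and $\Theta(r)=\exp\int\alpha r\,dr/\Delta(r)$. The equation $y\,dy+y\,dF_*+dG_*=0$ has the first integral*
$$I_*=u^\alpha\Theta(r)+\alpha\beta\int\frac{\Theta(r)\,dr}{\Delta(r)},\qquad\text{with}\qquad (I_*)_y=\frac{\alpha u^{\alpha-2}y\,\Theta(r)}{\Delta(r)}.\tag{3.2}$$

*Proof.* In the variables $u,r$, the left-hand side of the equation is $u(y\,dr+\Delta\,du)$. On the other hand, $dI_*=\alpha u^{\alpha-1}(\Theta/\Delta)(y\,dr+\Delta\,du)$. ∎

**Lemma 3.2.** *Systems I–V are Riccati integrable. Systems I–III, and IV with $\nu-\frac12\in\mathbb Z$, are Liouvillian integrable.*

*Proof.* In the variables $v,y$, family I has the phase curves of a linear system. Family II is the model (3.1) with $u=v^k$ and $\theta=l/k$.

Whenever $f=-(q+P)_x$ and $g=qP_x$, the substitution $w=y-q$ gives
$$x_t=w+q,\qquad w_t=P_xw.\tag{3.3}$$
For family III, let $k=l+1$ and let $z_0,z_1$ be the roots of $z^2-vz+\zeta v$. Then $Z_j=z_0^j+z_1^j$ and $1/z_0+1/z_1=1/\zeta$. Hence
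$$z_0^k+q=\zeta\Big(z_0^l-\frac{z_1^k}{z_0}\Big),\qquad dP=k(z_0^k+q)\frac{dz_0}{z_0}.$$
So the curves $w=z_j^k$, $j=0,1$, are invariant under (3.3), with cofactors $P_x-(z_j^k)_x$. Since $Z_k=lP/k-q$, the function
$$M=\frac{w^{1/k}}{w^2-Z_kw+(\zeta v)^k}\tag{3.4}$$
has cofactor $-(q+P)_x$, which is minus the divergence. Thus $M$ is an integrating factor. The resulting closed form is rational in $x$ and $w^{1/k}$, so the first integral is elementary.

For family IV, put $v=\lambda r$ and $y=\lambda^2(z^2+\nu^2-r^2)$. Equation (1.2) becomes
$$zr_z=z^2+\nu^2-r^2.\tag{3.5}$$
Its solutions are $r=z\varphi'/\varphi$, where $\varphi$ is a modified Bessel function of order $\nu$. For family V, put $z=y+v^2$. Then $\lambda v_z=v^2-z$, which is solved by $v=-\lambda\varphi'/\varphi$ with $\lambda^2\varphi''=z\varphi$. With independent solutions $\varphi_1,\varphi_2$, the respective first integrals are
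$$\frac{v\varphi_1-\lambda z\varphi_1'}{v\varphi_2-\lambda z\varphi_2'},\qquad \frac{v\varphi_1+\lambda\varphi_1'}{v\varphi_2+\lambda\varphi_2'}.$$
In each quotient the numerator and denominator satisfy one second-order linear equation in $y$ over $\mathbb C(x,y)$. Both quotients are therefore Riccati first integrals. Bessel functions of half-odd order are elementary. ∎

## 4. Puiseux series and the comparison of Schwarzian derivatives

Let $\mathbb K$ be the field of formal Puiseux series at $x=\infty$. The degree of a series is its largest exponent. Fix $\xi\in\mathbb K$ of degree $D>0$ and take it as the independent variable. Equation (2.2) becomes
$$S_\xi=VS_y+2V_yS+V_{yyy},\qquad V=F_\xi+G_\xi/y.\tag{4.1}$$

Put $s=y/\xi$. An expression $\xi^\mu R(s)$ with $R\in\mathbb C(s)$ is *homogeneous of weight* $\mu$. Every element of $\mathbb K(y)$ has a unique expansion into homogeneous terms of decreasing weights. The largest of these weights is denoted by $\operatorname{wt}$. The symbols $O(\xi^\mu)$ and $o(\xi^\mu)$ mean weight $\le\mu$ and weight $<\mu$.

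We shall always choose $\xi$ so that
$$V=V_0+o(1),\qquad V_0=-\sigma+\tau/s,\qquad\text{where }\tau\neq0\text{ or }(\sigma,\tau)=(-1,0).$$
Introduce
$$\ell=\ln\xi+\int\frac{s\,ds}{\Delta(s)},\qquad \mathcal D=\partial_\xi-V_0\partial_y,\qquad \mathcal E=\ell_y^{-1}\partial_y .$$
The operators $\mathcal D$ and $\mathcal E$ are the partial derivatives in the coordinates $(\xi,\ell)$, so they commute. Moreover,
$$\xi\mathcal D+\mathcal E=\xi\partial_\xi+y\partial_y,\qquad \mathcal D\big(\xi^\mu R\big)=\xi^{\mu-1}\big(\mu R-\Delta R'/s\big).\tag{4.2}$$

A *homogeneous integral* is a non-zero homogeneous $h$ with $\mathcal Dh=0$. Those of weight zero are constants. By (4.2), one of weight $\mu\ne0$ exists exactly when $\exp\int\mu s\,ds/\Delta$ is rational. There are two cases.

- If $(\sigma,\tau)=(-1,0)$, then $\mu\in\mathbb Z$ and $h$ is a multiple of $(y+\xi)^\mu$.
- If $\tau\ne0$, then $\Delta$ has simple roots $c_1,c_2$, and $\mu\kappa_1,\mu\kappa_2\in\mathbb Z$. Here $\kappa_i=c_i/\Delta'(c_i)$, so that $\kappa_1+\kappa_2=1$.

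For any $H$, the function $T=H\ell_y^2$ satisfies
$$T_\xi-V_0T_y-2(V_0)_yT=\ell_y^2\,\mathcal DH.\tag{4.3}$$

Let $S\in\mathbb K(y)$ solve (4.1). Put $\mu=\max(\operatorname{wt}S+2,\,0)$, and let $S_0$ be the component of $S$ of weight $\mu-2$. Set $\chi=1$ if $\mu=0$, and $\chi=0$ otherwise. The function $\{\ell,y\}$ has weight $-2$ and solves (4.1) with $V=V_0$. Hence the terms of weight $\mu-3$ in (4.1) give
$$S_0=\chi\{\ell,y\}+h\ell_y^2,\qquad \mathcal Dh=0.\tag{4.4}$$
If $\mu>0$, then $h$ is a homogeneous integral of weight $\mu$, and we put $\omega=\mu/2$. If $\mu=0$, then $h$ is a constant, and we define $\omega^2=-2h$.

**Lemma 4.1.** *Let $(V,S)$ and $(\tilde V,\tilde S)$ satisfy (4.1), with the same $V_0$, $\mu$ and $S_0$. Suppose that $W=V-\tilde V$ is non-zero, that $W\in\mathbb K$ if $\tau\neq0$, and that $yW\in\mathbb K$ if $\tau=0$. Put*
$$\varepsilon=-\operatorname{wt}W>0,\qquad \eta=\mu-2-\operatorname{wt}(S-\tilde S)\in(0,\infty].$$
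*Then at least one of the following holds.*

- (a) *$\eta<\varepsilon$, and the leading term of $S-\tilde S$ is $\ell_y^2$ times a homogeneous integral of weight $-\eta$.*
- (b) *$\varepsilon^2=\omega^2$.*
- (c) *$\sigma\tau\neq0$ and $\varepsilon=2$.*
- (d) *$\tau\neq0$, the roots of $\Delta$ are simple, and $\varepsilon\kappa_i$ is an integer $\ge2$ for some $i$.*

*Proof.* The difference $T=S-\tilde S$ satisfies
$$T_\xi-VT_y-2V_yT=W\tilde S_y+2W_y\tilde S+W_{yyy}.$$
If $\eta<\varepsilon$, the terms of weight $\mu-3-\eta$ and (4.3) give (a).

Let $\eta\geq\varepsilon$. Write the component of $T$ of weight $\mu-2-\varepsilon$, which may vanish, as $H\ell_y^2$. Let $W_0$ be the leading term of $W$, and put $\phi=W_0\ell_y$. We use the classical identity
$$(W_0)_{yyy}+2\{\ell,y\}(W_0)_y+\{\ell,y\}_yW_0=\ell_y^2\,\mathcal E^3\phi .$$
It holds because both sides are monic third-order operators on $W_0$ that annihilate $1/\ell_y$, $\ell/\ell_y$ and $\ell^2/\ell_y$. Since $\mathcal Eh=\mu h$, the terms of weight $\mu-3-\varepsilon$ yield
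$$\mathcal DH=\chi\mathcal E^3\phi+2h\,\mathcal E\phi+\mu h\phi.$$

The weight of $\phi$ is $-\varepsilon-1$, so (4.2) gives $\mathcal E\phi=-\varepsilon\phi-\mathcal D(\xi\phi)$. Consequently,
$$\big[-\chi\varepsilon^3+(\mu-2\varepsilon)h\big]\phi$$
is the image under $\mathcal D$ of a homogeneous expression. The bracket equals $\varepsilon(\omega^2-\varepsilon^2)$ if $\mu=0$, and $2(\omega-\varepsilon)h$ if $\mu>0$. Suppose that (b) fails. Dividing by the bracket, we obtain
$$\phi=\mathcal D\big(\xi^{-\varepsilon}R(s)\big),\qquad R\in\mathbb C(s).$$

If $\tau=0$, then $W_0$ is a multiple of $\xi^{-\varepsilon}/s$. After rescaling $R$, we get
$$(s+1)R'+\varepsilon R=\frac1{s(s+1)}.$$
This is impossible, since the left-hand side cannot have a simple pole at $s=0$.

If $\tau\neq0$, then $W_0$ is a multiple of $\xi^{-\varepsilon}$. After rescaling, we get
$$R'+\frac{\varepsilon s}{\Delta}R=\frac{s^2}{\Delta^2}.$$
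The finite poles of $R$ are roots of $\Delta$. A pole of order $j\ge2$ at a simple root $c_i$ forces $\varepsilon\kappa_i=j$, which is (d). At a double root the order of the pole is two. So if (d) fails, $R\Delta$ is a polynomial. Also $R(\infty)=0$, because $R\sim cs^j$ with $j\ge0$ would produce the term $c(j+\varepsilon)s^{j-1}$. Thus $R=(as+b)/\Delta$, and substitution gives
$$a(\varepsilon-1)=1,\qquad b(\varepsilon-2)=0,\qquad a\tau+b\sigma=0.$$
Hence $b\sigma\neq0$ and $\varepsilon=2$, which is (c). ∎

**Lemma 4.2.** *Let $\theta$ be rational with $0<|\theta|<1$, and let $u=\xi+o(\xi)\in\mathbb K$. Put $V_*=F_*(u)_\xi+G_*(u)_\xi/y$ and $S_*=\{I_*,y\}$. These belong to $\mathbb K(y)$, satisfy (4.1), and*
$$V_*=V_0+o(1),\qquad S_*=\{\ell,y\}-\tfrac12\alpha^2\ell_y^2+o(\xi^{-2}).$$

*Proof.* Equation (4.1) follows from Lemma 3.1, and the expansion of $V_*$ from (3.1). By (3.2),
$$\frac{(I_*)_{yy}}{(I_*)_y}=\frac1y+\frac{\alpha r-\Delta'(r)}{u\Delta(r)},\qquad r=s+o(1).$$
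The component of weight $-1$ is the same as for $\beta=0$ and $u=\xi$. In that case $I_*=e^{\alpha\ell}$. ∎

## 5. Integrability of systems with $\deg g\le\deg f$

In this section and the next we have $n\le2m$, and we take $\xi=F$, $D=m+1$. Then
$$V=1+\frac\gamma y,\qquad \gamma=\frac gf=\gamma_0\xi^\theta+o(\xi^\theta),\qquad \theta=\frac{n-m}{m+1},\qquad \alpha=1-\theta\in(0,2).$$
Here $\gamma_0\neq0$, $(\sigma,\tau)=(-1,0)$ and $\ell=\ln(y+\xi)$. For a solution $S\in\mathbb C(x,y)$ of (2.2), the number $\mu$ is an integer and
$$S_0=K(y+\xi)^{\mu-2},\qquad\text{with } K=\tfrac12(1-\omega^2)\text{ if }\mu=0.$$
Only alternatives (a) and (b) of Lemma 4.1 can occur, and in (a) the number $\eta$ is an integer.

**Lemma 5.1.** *If $n\le2m$, then $\omega^2=\alpha^2$. In particular, $\mu=0$ or $\mu=2\alpha\le3$.*

*Proof.* Apply Lemma 4.1 with $\tilde V=1$ and $\tilde S=S_0+c(y+\xi)^{\mu-3}$, so that $\varepsilon=\alpha<2$. Alternative (a) requires $\eta=1$. If it occurs for $c=0$, choose $c$ to cancel the leading term of $S-S_0$. Then $\eta>1$, and (b) must hold. ∎

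**Theorem 5.1.** *A Riccati integrable system with $n\le m$ belongs to family I or V. Systems from V are not Liouvillian integrable.*

*Proof.* If $g/f$ is constant, the system belongs to I. Otherwise we use Odani's theorem [14]: for $n\le m$ and non-constant $g/f$, system (1.1) has no invariant algebraic curves. By Lemma 2.1, $S$ is then a Laurent polynomial in $y$.

If its degree $j$ in $y$ is positive, (2.2) shows that its leading coefficient is constant. Hence $j\le\operatorname{wt}S\le1$ by Lemma 5.1. So $s_1$ in (2.3) is a constant, and it is non-zero because $f/g$ is not constant. Integration gives $f=(b-s_1G)g$ for some constant $b$. This is family V, with $\lambda^2=-2/s_1$ and $\lambda v=G-b/s_1$.

For a system from V, this argument shows that every rational solution of (2.2) behaves as $s_1y$, $s_1\ne0$, at $y=\infty$. Such a function cannot have the form (2.1) with $L$ rational. ∎

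## 6. Integrability of systems from family (A)

Now $0<\theta<1$. Equation (1.2) reads $YY_\xi+Y+\gamma=0$. Comparing weights shows that a solution in $\mathbb K$ is either of *type 1*, $Y=-\xi+o(\xi)$, or of *type 2*, $Y=-\gamma+o(\xi^\theta)$; see also [6, 7]. Two distinct solutions satisfy
$$\frac{(Y-\tilde Y)_x}{Y-\tilde Y}=\frac{g}{Y\tilde Y}.\tag{6.1}$$
A logarithmic derivative has degree at most $-1$. It follows that the solution of type 2 is unique; we denote it by $Y_0$. Relation (6.1) also shows that two distinct solutions of type 1 differ by $c+O(\xi^{-\alpha})$ with $c\neq0$.

Throughout this section, $S\in\mathbb C(x,y)$ solves (2.2). By Lemma 5.1, either $\mu=0$, or $\mu=1$ and $\theta=\frac12$.

**Lemma 6.1.** *If $\mu=0$, then $Y_0$ is algebraic.*

*Proof.* Suppose not. By Lemma 2.1, all non-zero poles $Y$ of $S$ have weight one. Thus $y^2S$ is an element of $\mathbb K[y]$ of weight at most zero, divided by a product of factors $1-y/Y$. The coefficient of $y$ in its Taylor expansion then has weight at most $-1$. By (2.3) this coefficient is $1/\gamma$, whose weight is $-\theta>-1$. ∎

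The next lemma shows that the system then satisfies the Liouvillian criterion of [8, Theorem 6.2].

**Lemma 6.2.** *Let $\mu=0$, and let $Y_0,\dots,Y_{N-1}$ be the conjugates of $Y_0$ over $\mathbb C(x)$. There are polynomials $q$ and $P$, of degrees $D$ and $\theta D$, such that*
$$f=-(q+P)_x,\qquad g=qP_x,\qquad \sum_{j=0}^{N-1}(Y_j-q)=\theta P-q.\tag{6.2}$$

*Proof.* Take the model (3.1) with $\beta=-\gamma_0$, and define $u$ by $F_*(u)=\xi+c$, where $c$ is a constant. Put $\gamma_*=G_*(u)_\xi$. The series $\gamma$ and $\gamma_*$ have the same leading term. By Lemmas 4.2 and 5.1, so do $S$ and $S_*$. If $\gamma\neq\gamma_*$, then $\varepsilon>\alpha$, and alternative (a) of Lemma 4.1 holds.

Changing the constant from $0$ to $c$ adds $-2cK(y+\xi)^{-3}+o(\xi^{-3})$ to $S_*$, where $K=(1-\alpha^2)/2\ne0$. So if $\eta=1$ for $c=0$, a suitable $c$ makes $\eta>1$. We may therefore assume that $\gamma=\gamma_*$ or $\varepsilon>\eta\ge2$. In both cases
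$$\gamma-\gamma_*=o(\xi^{-1}).$$

The model has the solutions $y_1=\beta u^\theta-u$ and $y_2=\beta u^\theta$, and $y_2+\theta y_1=-\theta(\xi+c)$. For a solution $Y$ of (1.2), the difference $\delta=Y-y_i$ satisfies
$$\delta_\xi-\frac{\gamma\,\delta}{Yy_i}=-\frac{\gamma-\gamma_*}{y_i}.$$
For $Y=Y_0$ and $i=2$, the second term on the left dominates, so $Y_0-y_2=o(\xi^{-1})$. For $Y=Y_j$ with $j\ge1$ and $i=1$, a positive weight of $\delta$ would leave $\delta_\xi$ unbalanced. So $Y_j-y_1=O(1)$.

Define the polynomial
$$q=\frac{Y_0+\dots+Y_{N-1}+\theta(\xi+c)}{N-1-\theta}=\frac{Y_1+\dots+Y_{N-1}-\theta y_1}{N-1-\theta}+o(\xi^{-1}).$$
The last fraction is a linear combination, with coefficients summing to one, of series $-\xi+o(\xi)$ that differ from each other by $O(1)$. Hence $1/q$ differs from the same combination of their reciprocals by $O(\xi^{-3})$. Each of these series makes $Y_\xi+1+\gamma/Y$ equal to $o(\xi^{-2})$. Therefore
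$$q_\xi+1+\gamma/q=o(\xi^{-2}).$$
Multiplying by $fq$, we see that the polynomial $qq_x+fq+g$ has negative degree, so it vanishes. Relations (6.2) follow with $P=-q-\xi-c$. ∎

**Lemma 6.3.** *If $\theta\neq\frac12$, the system belongs to family II or III.*

*Proof.* Here $\mu=0$, so Lemma 6.2 applies. Write $\theta=l/k$ in lowest terms and $D=kd$. Put $w_j=Y_j-q$ and $\Phi(w)=\prod_j(w-w_j)$.

*Step 1: extraction of a root.* Let $\rho=Y_0w_0^{N-1}/\Phi_w(w_0)$. By (3.3), (6.1) and (6.2),
$$Y_0\frac{\rho_x}{\rho}=(Y_0)_x+(N-1)P_x-\sum_{j\ge1}\frac g{Y_j}=\sum_{j\ge0}(Y_j)_x-(N-1)q_x=\theta P_x .$$
Since $(w_0)_x/w_0=P_x/Y_0$, we get $(\rho/b)^k=w_0^l$ for a constant $b\neq0$. As $k$ and $l$ are coprime, there is $z_0\in\mathbb C(x,Y_0)$ with $z_0^k=w_0$ and $bz_0^l=\rho$. Its conjugates $z_j$ satisfy
$$z_j^k=w_j,\qquad \frac{(w_j+q)w_j^{N-1}}{\Phi_w(w_j)}=bz_j^l.\tag{6.3}$$
Summing the residues of $(w+q)w^{N-1}/\Phi$ and of $(w+q)w^{N-2}/\Phi$, we obtain
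$$\theta P=b\sum z_j^l,\qquad q=b\sum z_j^l-\sum z_j^k,\qquad\text{and}\quad b\sum z_j^{l-k}=1\ \text{ if }N\ge2.\tag{6.4}$$

*Step 2: reduction to a pencil.* The $z_j$ are integral over $\mathbb C[x]$, and $\deg z_0=d$. For $j\ge1$, both $Y_j$ and $q$ are solutions of type 1. Hence there are distinct non-zero constants $\zeta_j$ with
$$\deg(z_j-\zeta_j)\le-(k-l)d\le-d.$$
Put $v=\sum z_j$ and $A(z)=\prod_{j\ge1}(z-\zeta_j)$. The coefficients of $\prod_j(z-z_j)+vA(z)$ are polynomials in $x$ of degree at most zero. Thus
$$\prod_j(z-z_j)=B(z)-vA(z),$$
where $B\in\mathbb C[z]$ is monic of degree $N$. The polynomials $A$ and $B$ are coprime, since no $z_j$ is constant. Adding a constant to $v$, we arrange that $B(0)=0$.

By (6.4), $P$ and $q$ are polynomials in $v$ of degrees $l$ and $k$. From now on we regard them as functions of $v$. If $N=1$, then $z_0=v$, and (6.4) gives family II with $(\sigma,\tau,\beta)=(-1,0,b)$.

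*Step 3: the case $N\geq2$.* Put $R=B/A$, so that $v=R(z_j)$. Equation (3.3) gives the identity
$$k\big(z^k+q(R)\big)=zR'P'(R).\tag{6.5}$$
At the simple pole $\zeta_1$ of $R$, the two sides have poles of orders $k$ and $l+1$. Hence $k=l+1$, and $l\geq2$ because $\theta\ne\frac12$. The last relation in (6.4) becomes
$$\frac1b=\sum\frac1{z_j}=\frac{B'(0)}{vA(0)}-\frac{A'(0)}{A(0)},$$
so $B'(0)=0$. If $N=2$, then $B=z^2$, $A=z-\zeta_1$ and $b=\zeta_1$. Now (6.4) gives family III.

*Step 4: exclusion of $N\ge3$.* Let $v_1$ be a zero of $P'$. By (6.5), every root of $B-v_1A$ satisfies $z^k=-q(v_1)$. Suppose $q(v_1)\neq0$, and let $v\to v_1$ in the partial fraction expansion given by (6.3):
$$\frac{w+q}{\Phi(w)}=\sum_j\frac{b\,z_j^{\,l-k(N-1)}}{w-w_j}.$$
The limit of the left-hand side has a pole of order $N-1\ge2$. The limit of the right-hand side has at most a simple pole.

Hence $q(v_1)=0$ and $B-v_1A=z^N$, which forces $v_1=0$. So $B=z^N$, and $P'$ is a multiple of $v^{l-1}$.

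Now consider orders of vanishing at $v=0$. Each $z_j$ has order $1/N$. By (6.5), $Y_j=z_j^k+q$ has order $l$. Since $k/N<l$, the order of $q$ is $k/N$. By (6.1), the logarithmic derivative of $Y_0-Y_1$ with respect to $v$ equals $qP'/(Y_0Y_1)$. Its order is $k/N-l-1<-1$, which is impossible. ∎

**Lemma 6.4.** *If $\theta=\frac12$, the system belongs to family IV. A system from IV is Liouvillian integrable only if $\nu-\frac12\in\mathbb Z$.*

*Proof.* Here $D$ is even, $\omega^2=\frac14$, and $\mathbb C(x)\subset\mathbb C((\xi^{-1/D}))$. Apply to $(V,S)$ the automorphism $\xi^{1/D}\mapsto e^{4\pi i/D}\xi^{1/D}$, which fixes exactly the terms with weights in $\frac12\mathbb Z$. We obtain another solution $(\tilde V,\tilde S)$ of (4.1) with the same $V_0$ and $S_0$. If $\tilde V\neq V$, then $\varepsilon>\frac12$ and $\eta\notin\mathbb Z$, contrary to Lemma 4.1.

Thus $\gamma$, and with it $G$, is a series in $\xi^{-1/2}$. The $D$ choices of $\xi^{1/D}$ give all embeddings of $\mathbb C(x)$ over $\mathbb C(F)$, so $[\mathbb C(F,G):\mathbb C(F)]\le2$. By the polynomial form of Lüroth's theorem, $\mathbb C(F,G)=\mathbb C(v)$ for a polynomial $v$, and $F,G\in\mathbb C[v]$. Since $\deg G/\deg F=\frac32$, their degrees in $v$ are two and three. We may therefore assume that
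$$\xi=v^2,\qquad \gamma=-\lambda v+\gamma_1+\gamma_2/v,\qquad\lambda\ne0.$$

For the model with $\beta=\lambda$ and $F_*(u)=\xi$, we find
$$\sqrt u=v+\tfrac32\lambda+o(1),\qquad \gamma_*=-\lambda v-2\lambda^2+o(1).$$
Since $\Theta^2=r+1$, the function $(I_*)_y^2$ lies in $\mathbb K(y)$, and its leading term is $1/(4(y+\xi))$. For every constant $c$, the function $S_*+c(I_*)_y^2$ solves (4.1) with $V=V_*$. We choose $c$ so that its leading term is $S_0$.

If $\gamma_1\neq-2\lambda^2$, Lemma 4.1 applies with $\varepsilon=1$, and neither (a) nor (b) can hold. Hence $\gamma_1=-2\lambda^2$. Writing $\gamma_2=\lambda^3(\nu^2-1)$ and replacing $v$ by $v-\lambda$, we obtain family IV.

Finally, let a system from IV be Liouvillian integrable, and take $S$ of the form (2.1) with $L$ rational. If $\mu=1$, the square of the leading term of $L$ would be $-2K/(y+\xi)$. This is impossible, as $s+1$ is not a square in $\mathbb C(s)$. So $\mu=0$, and by Lemma 6.1 equation (3.5) has an algebraic solution. By Liouville's theorem [18, Chapter IV], Bessel's equation has a solution with algebraic logarithmic derivative only if $\nu-\frac12\in\mathbb Z$. ∎

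Lemmas 6.3 and 6.4 prove the following statement.

**Theorem 6.1.** *A Riccati integrable system from family (A) belongs to II, III or IV. In the last case it is Liouvillian integrable only if $\nu-\frac12\in\mathbb Z$.*

## 7. Integrability of systems from families (B) and (C)

Linear systems belong to family I. In this section we assume that the system is nonlinear, Riccati integrable and not strongly resonant. Put
$$D=\frac{n+1}2,\qquad \tau=\frac{g_0}{D},\qquad \xi=\sqrt{2G/\tau}=x^D+\dots,$$
and let $\sigma=-f_0/D$ in (B) and $\sigma=0$ in (C). Then $V=F_\xi+\tau\xi/y$, with $F_\xi=-\sigma+o(1)$.

In (C) we have $\kappa_1=\kappa_2=\frac12$. So homogeneous integrals have even weights, alternative (c) does not occur, and (d) implies $\varepsilon\ge4$.

In (B) all series used below are Laurent series in $1/x$, so all weights lie in $D^{-1}\mathbb Z$. If $\Delta$ has simple roots, the roots of (1.3) are $D/\kappa_1$ and $D/\kappa_2$. The absence of a strong resonance therefore gives
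$$e\in D^{-1}\mathbb N,\quad e\kappa_i\in\mathbb N\quad\Longrightarrow\quad e\ge5,\tag{7.1}$$
because the numerator of $D/\kappa_i=De/(e\kappa_i)$ is at most $De$. Thus in (B) alternative (d) implies $\varepsilon\ge5$. Since $\kappa_1+\kappa_2=1$, any non-constant homogeneous integral that arises has weight at least $5$ in absolute value. If $\Delta$ has a double root, neither (d) nor such integrals occur.

**Lemma 7.1.** *Put $e=5$ in (B) and $e=4$ in (C). Suppose that the system is not in family I. Then there are a rational $\theta$ with $0<|\theta|<1$, a constant $\beta\ne0$, a series $u=\xi+o(\xi)$ and antiderivatives $F,G$ such that*
$$G=G_*(u),\qquad F=F_*(u)+O(\xi^{1-e}),\qquad C:=\tau(1+\theta)^2-\theta\sigma^2\neq0.$$

*Proof. Step 1: the exponent $\theta$.* Adding a constant $c$ to $G$ replaces $\xi$ by $\xi+c/(\tau\xi)+\dots$. In (B) we use this freedom to remove the term $\xi^{-1}$ from the expansion of $F$. We also remove its constant term. If now $F=-\sigma\xi$, then $G$ is a multiple of $F^2$ and the system is in I. Otherwise
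$$F=-\sigma\xi+b\,\xi^\theta+o(\xi^\theta),\qquad b\neq0,\quad\theta<1,\quad \theta\neq0,-1.$$
The polynomial $F^2-2\sigma^2G/\tau$ has weight $1+\theta$, so $\theta>-1$. In (C) the same expansion holds with $\theta=(m+1)/D$. Thus $\alpha=1-\theta$ is less than $2$ in (B) and less than $1$ in (C).

In (C) it is clear that $C\ne0$. In (B) we have $C=(c_1-\theta c_2)(c_2-\theta c_1)$. If this vanished, we would have $\alpha\kappa_i=1$ for some $i$, contrary to (7.1).

*Step 2: the leading term of $S$.* Apply Lemma 4.1 with $\tilde V=V_0$ and $\tilde S=\{\ell,y\}+h\ell_y^2$, where $h$ is given by (4.4). Here $\varepsilon=\alpha$. The bounds on $\alpha$ exclude (a), (c) and (d), so $\omega^2=\alpha^2$. They also exclude a homogeneous integral of weight $2\alpha$. Hence $\mu=0$, and $S$ has the leading term described in Lemma 4.2.

*Step 3: comparison with the model.* Define $u$ by $G_*(u)=G+c$. Then
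$$u=\xi-\frac{\sigma\beta\,\xi^\theta}{\tau(1+\theta)}+o(\xi^\theta),\qquad F_*(u)=-\sigma\xi-\frac{\beta C\,\xi^\theta}{\tau\theta(1+\theta)}+o(\xi^\theta).$$
Choose $\beta$ so that $F-F_*(u)=o(\xi^\theta)$. If $V=V_*$ for some $c$, the lemma follows. Otherwise Lemma 4.1 applies to $(V,S)$ and $(V_*,S_*)$ for every $c$. Since $\varepsilon>\alpha$, alternative (b) fails.

In (B), changing the constant from $0$ to $c$ adds $\sigma c/(\tau\xi^2)+o(\xi^{-2})$ to $V_*$. We can thus arrange that $\varepsilon\ne2$. Each remaining alternative gives $\varepsilon\ge5$.

In (C), either $\varepsilon\geq4$, or (a) holds with $\eta=2$. Suppose that the latter happens for $c=0$, and put $H=y^2+\tau\xi^2$. The leading term of $S-S_*$ is then a multiple of $\ell_y^2/H$. We have
$$\ell_y=\frac yH,\qquad S_0=-\frac3{2y^2}+\frac{(4-\alpha^2)y^2}{2H^2}.$$
So changing the constant to $c$ adds $-2c(4-\alpha^2)\ell_y^2/H+o(\xi^{-4})$ to $S_*$. A suitable $c$ makes $\eta>2$, and then $\varepsilon\ge4$.

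It remains to integrate $V-V_*=O(\xi^{-e})$ and to absorb the constants into $F$ and $G$. ∎

**Theorem 7.1.** *A Riccati integrable system from family (B) or (C) that is not strongly resonant belongs to I or II.*

*Proof.* Suppose that the system is not in I, and apply Lemma 7.1. Formulas (3.1) give the identity $2(1+\theta)^2G_*-\theta F_*^2=Cu^2$. Hence the polynomial
$$Q=\frac{2(1+\theta)^2G-\theta F^2}{C}$$
equals $u^2+O(\xi^{2-e})$. Put $U=\sqrt Q=u+O(\xi^{1-e})$, and write $F=F_*(U)+\rho$, where $\rho=O(\xi^{1-e})$. Then
$$2QF_x-\theta FQ_x=-2\sigma\alpha U^2U_x+2U(U\rho_x-\theta\rho U_x).$$
The last term has degree at most $D(3-e)-1<-1$. So it has an antiderivative $\rho_1\in\mathbb K$ of degree at most $D(3-e)<0$. Since the left-hand side is a polynomial, so is
$$R=-\tfrac23\sigma\alpha U^3+\rho_1 .$$

In (C) we have $\sigma=0$, and therefore $\rho_1=0$. In (B), the polynomial
$$2QR_x-3RQ_x=2Q(\rho_1)_x-3\rho_1Q_x$$
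has degree at most $D(5-e)-1=-1$, so it vanishes. Then $\rho_1/U^3$ is constant, and again $\rho_1=0$.

In both cases $\rho/U^\theta$ is constant. Since $\theta>1-e$, we get $\rho=0$. Thus $F=F_*(U)$, and the definition of $Q$ gives $G=G_*(U)$.

In (B), $U$ is a constant multiple of $R/Q$ and $U^2=Q$, so $U$ is a polynomial. In both cases the relation $F=F_*(U)$ now shows that $U^\theta$ is a polynomial, and so $\theta>0$. By unique factorization, there is a polynomial $v$ with $U^\theta=v^l$ and $U=v^k$. Here $l\in\mathbb N$, while $k\in\mathbb N$ in (B) and $2k\in\mathbb N$ in (C). This is family II. ∎

Lemma 3.2 and Theorems 5.1, 6.1 and 7.1 together prove Theorem 3.1.

## 8. Examples

**Corollary 8.1.** *Let $\deg g=2\deg f\geq4$. Up to affine changes of $x$ and rescalings of $y$ and $t$, there are exactly two Riccati integrable systems of these degrees. Both are Liouvillian integrable.*

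*Proof.* Here $\theta=m/(m+1)\neq\frac12$, so $v$ is linear, $l=m$ and $k=m+1$. The system is in II with $\tau=0$, or in III. Rescaling normalizes the parameters $\sigma$, $\beta$ and $\zeta$. ∎

For $m=2$ these are the two systems computed in [8, Section 9]. The second is III with $\zeta=1$ and $v=x+\frac{11}6$. For $m=3$, family III gives
$$x_{tt}+(4x^3-19x^2+18x)x_t-4x^3(x-2)(x^2-5x+5)=0,$$
with the integrating factor
$$M=\frac{w^{1/4}}{w^2-(x^4-4x^3+2x^2)w+x^4},\qquad w=y+x^4-5x^3+5x^2.$$

**Corollary 8.2.** *The equation $x_{tt}+f_0x_t+g(x)=0$ with $f_0\ne0$ and $\deg g=n\ge2$ is Riccati integrable if and only if, for some $x_0$,*
$$g=g_0(x-x_0)^n+\frac{2(n+1)f_0^2}{(n+3)^2}(x-x_0).$$

*Proof.* The system is in (C). It is therefore integrable exactly when it is in II with $\sigma=0$, $l=1$, $2k=n+1$ and $v$ linear. ∎

This covers the damped Duffing oscillators and the travelling-wave reductions of reaction–diffusion equations with polynomial kinetics.

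## 9. Conclusion

We have determined all Liouvillian and Riccati integrable systems (1.1) that are not strongly resonant. The table summarizes the result, with $d=\deg v$.

| Family | $(\deg f,\deg g)$ | First integral |
|---|---|---|
| I | $(d-1,\,2d-1)$ or $(d-1,\,d-1)$ | elementary |
| II, $\tau=0$ | $(kd-1,\,(k+l)d-1)$ | Liouvillian |
| II, $\sigma\tau\neq0$ | $(kd-1,\,2kd-1)$ | Liouvillian |
| II, $\sigma=0$ | $(ld-1,\,2kd-1)$ | Liouvillian |
| III | $((l+1)d-1,\,(2l+1)d-1)$ | elementary |
| IV | $(2d-1,\,3d-1)$ | Bessel functions; Liouvillian only for $\nu-\frac12\in\mathbb Z$ |
| V | $(2d-1,\,d-1)$ | Airy functions; never Liouvillian |

The strongly resonant systems remain unclassified, and some resonances must be excluded from Theorem 3.1. For example, the equation $x_{tt}+3xx_t+x^3+bx+c=0$ has the Fuchs index $1$. The substitution $x=\psi_t/\psi$ turns it into a linear equation with constant coefficients, so it is Liouvillian integrable. For generic $b$ and $c$, however, it is in neither I nor II. Indeed, $g/f$ is not a polynomial, and no equilibrium has the eigenvalue ratio $1:2$ that II requires in these degrees. We do not claim that the bound $5(m+1)$ is optimal.
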